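\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=1in,right=1in,top=0.9in,bottom=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def \RR {\mathbb{R}}
\def \ZZ {\mathbb{Z}}
\def \eps {\varepsilon}
\def \tr {\operatorname{tr}}
\def \vol {\operatorname{vol}}

\title{Determination of the binomial inequalities on closed walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c_i(G)$ be the number of closed walks of length $i$ in a graph $G$. We determine all pure binomial inequalities between the numbers $c_i(G)$, allowing even and odd lengths together. For densities, we improve the lower bound of Blekherman, Raymond, Razborov and Wei on the domination exponent of every pair of odd cycles. For the pentagon and the triangle, this narrows the known interval from $[15/7,11/5]$ to $[147/67,11/5]$.
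\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ with $n$ vertices, write $c_i=c_i(G)$ for the number of closed walks of length $i$. This is the number of homomorphisms to $G$ from the cycle $C_i$, where $C_2$ stands for an edge. The corresponding density is $t(C_i;G)=c_i/n^i$. A \emph{pure binomial inequality} compares two monomials in such quantities. We study two problems.

\begin{problem}\label{prob:numbers}
Find all pure binomial inequalities between $c_2,c_3,c_4,\ldots$.
\end{problem}

\begin{problem}[\cite{Sto,BRRW}]\label{prob:densities}
For $k>\ell\geq 1$, find the least number $C=C(C_{2k+1},C_{2\ell+1})$ such that
$$t(C_{2k+1};G)\geq t(C_{2\ell+1};G)^{C}\quad\text{for every graph }G.$$
\end{problem}

Blekherman and Raymond \cite{BR22} answered Problem \ref{prob:numbers} when all lengths are even and when all lengths are odd. Blekherman, Raymond, Razborov and Wei \cite{BRRW}, continuing work of Stoner \cite{Sto}, found the density exponent of all pairs of cycles except those in Problem \ref{prob:densities}. For these they gave asymptotically sharp bounds. In terms of the decreasing function
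$$R(z)=\frac{2kz-1}{2\ell z-1}\qquad(z\geq1),$$
their lower bound is $R(2k)$. In the first open case their bounds read $15/7\leq C(C_5,C_3)\leq 11/5$.

We solve Problem \ref{prob:numbers} completely (Theorem \ref{thm:cone}). We do not determine the exponent in Problem \ref{prob:densities}, but we show that $R(2k)$ is never its value. More precisely (Theorem \ref{thm:densities}),
$$R\left(2k-\frac{2\ell-1}{2(k-\ell)+1}\right)\leq C(C_{2k+1},C_{2\ell+1})\leq R\bigl(2(k-\ell)+1\bigr),$$
and for $k=\ell+1$ the exponent lies between $R(13/4)$ and $R(3)$. In the first case we get
$$2.194<\frac{147}{67}\leq C(C_5,C_3)\leq \frac{11}{5}=2.2.$$
The same construction gives graphs with $O(n^{2.278})$ pentagons that cannot be made triangle-free by deleting $o(n^{3/2})$ edges. Conlon, Fox, Sudakov and Zhao \cite{CFSZ} found such graphs with $O(n^{2.442})$ pentagons, and proved that $o(n^2)$ is impossible.

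Our inequalities come from the idea with which Blekherman and Raymond \cite{BR20} proved the Erd\H{o}s-Simonovits conjecture on walks. They fold a walk so that it crosses one edge three times, pull back a uniform distribution as in Kopparty and Rossman \cite{KR}, and sum over the position of the fold. Section \ref{sec:folding} adapts this to closed walks. Section \ref{sec:numbers} treats numbers, and Section \ref{sec:densities} treats densities.

\section{Reformulation and folded closed walks}\label{sec:folding}

Fix $m\geq2$. The numbers $c_2,\ldots,c_{2m}$ are all positive exactly when $G$ contains a triangle. For such $G$ put $y(G)=(\log c_2,\ldots,\log c_{2m})$, and let $\mathcal T_m$ be the closed convex cone generated by these vectors. This cone is the \emph{tropicalization} of the number profile of $C_2,\ldots,C_{2m}$, see \cite{BRST,BR22}. Taking logarithms turns the pure binomial inequalities that hold whenever all counts are positive into the linear inequalities valid on $\mathcal T_m$. So Problem \ref{prob:numbers} asks for a description of $\mathcal T_m$.

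We write $H$ for Shannon entropy. Let $s\geq3$ be odd and suppose that $c_s(G)>0$. Let $X=(X_0,\ldots,X_s)$, with $X_s=X_0$, be a uniformly random closed walk. Once $X_0$ is given, $X$ is a Markov chain, so we may treat it as indexed by the path $0,1,\ldots,s$. Give the edge $\{i-1,i\}$ of this path the weight
$$w_i=H(X_{i-1},X_i\mid X_0)-\tfrac12H(X_{i-1}\mid X_0)-\tfrac12H(X_i\mid X_0).$$
The next lemma is the pull-back argument of \cite{KR} in the form that we need.

\begin{lemma}\label{lem:pullback}
Let $i_0,\ldots,i_p$ be a walk in the path $0,1,\ldots,s$, where $p\geq2$ and $i_0,i_p\in\{0,s\}$. If its steps have total weight $W$, then $\log c_p\geq H(X_0)+W$. Equality holds for the walk $0,1,\ldots,s$.
\end{lemma}

\begin{proof}
Draw $Y_0$ with the law of $X_0$. Given $Y_0,\ldots,Y_{u-1}$, draw $Y_u$ from the law of $X_{i_u}$ conditioned on $X_0=Y_0$ and $X_{i_{u-1}}=Y_{u-1}$. By induction, $(Y_0,Y_{u-1},Y_u)$ is distributed as $(X_0,X_{i_{u-1}},X_{i_u})$. Hence $Y=(Y_0,\ldots,Y_p)$ is a closed walk in $G$, and
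$$\log c_p\geq H(Y)=H(X_0)+\sum_{u=1}^pH(X_{i_u}\mid X_{i_{u-1}},X_0).$$
The $u$-th summand is the weight of the $u$-th step plus $\frac12H(X_{i_u}\mid X_0)-\frac12H(X_{i_{u-1}}\mid X_0)$. These corrections telescope to zero because $X_{i_0}=X_{i_p}=X_0$. For the walk $0,1,\ldots,s$, the Markov property shows that $Y$ has the law of $X$, which gives equality.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $2\leq 2j<s$ and $E_j=H(X_0)+2(w_1+\cdots+w_j)$. Then $E_j\leq\log c_{2j}$ and $E_1=H(X_0,X_1)$. Moreover, for every integer $r\geq1$,
$$(s-2j)\log c_{s+2r}+2rE_j\geq(s-2j+2r)\log c_s.$$
\end{lemma}

\begin{proof}
The walk from $0$ to $j$ and back gives $E_j\leq\log c_{2j}$. The value of $E_1$ follows from $w_1=\frac12H(X_1\mid X_0)$. Reversing $X$ preserves its law, so $w_i=w_{s+1-i}$. The equality case of Lemma \ref{lem:pullback} therefore gives
$$\sum_{i=j+1}^{s-j}w_i=\log c_s-E_j.$$
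Now walk from $0$ to $s$, crossing $\{i-1,i\}$ exactly $2r+1$ times and every other edge once. Lemma \ref{lem:pullback} gives $\log c_{s+2r}\geq\log c_s+2rw_i$. Sum this over $j+1\leq i\leq s-j$.
\end{proof}

Here the even cycle $C_{2j}$ takes over the role that the isolated vertices have in \cite{BR20}. With $\log c_{2j}$ in place of $E_j$, the inequality can also be deduced from Sa\u{g}lam's weighted form of the Erd\H{o}s-Simonovits inequality \cite{Sag}.

\section{Solution of the problem for numbers}\label{sec:numbers}

Among the inequalities below, only \eqref{eq:d} is not classical. To our recollection it is proposed among the open questions of \cite{BRRW}, and we do not claim its formulation.

\begin{theorem}\label{thm:cone}
The cone $\mathcal T_m$ consists of all $(y_2,\ldots,y_{2m})$ such that
\begin{align}
y_{2i-2}+y_{2i+2}&\geq2y_{2i} &&(2\leq i\leq m-1),\label{eq:a}\\
y_{2i}+y_{2i+2}&\geq2y_{2i+1} &&(1\leq i\leq m-1),\label{eq:b}\\
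y_4\geq y_2,\qquad my_{2m-2}&\geq(m-1)y_{2m},\label{eq:ends}\\
y_{2m-1}\geq y_{2m-3}\geq\cdots\geq y_3&\geq0,\label{eq:c}\\
2y_{2j}+(s-2j)y_{s+2}&\geq(s+2-2j)y_s &&(s\text{ odd},\ 2\leq2j<s\leq2m-3).\label{eq:d}
\end{align}
Thus every valid pure binomial inequality is a product of nonnegative powers of the corresponding ones.
\end{theorem}

\begin{proof}
We first check that every $y(G)$ satisfies these conditions. The number $c_i$ is the $i$-th power sum of the eigenvalues of $G$. So \eqref{eq:a} and \eqref{eq:b} follow from Cauchy-Schwarz, and the second part of \eqref{eq:ends} follows from the monotonicity of $\ell^p$-norms. Adding a step and its reverse to a closed walk shows that $c_{i+2}\geq c_i$. Together with $c_3\geq1$, this gives \eqref{eq:c} and the rest of \eqref{eq:ends}. Finally, \eqref{eq:d} is Lemma \ref{lem:fold} with $r=1$.

Conversely, let $y$ satisfy the conditions. Put $F_s=C_s$ for odd $s$ and $F_s=K_2$ for even $s$. Then $c_i(F_s)>0$ exactly when $i$ is even, or when $i$ and $s$ are odd and $i\geq s$. We claim that for each $2\leq s\leq 2m$ there is a function $f_s(x)=a_s+b_sx$ with $a_s,b_s\geq0$ such that
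\begin{equation}\label{eq:support}
f_s(s)=y_s,\qquad f_s(i)\leq y_i\ \text{ whenever }c_i(F_s)>0.
\end{equation}

Let $g$ be the piecewise linear function on $[2,2m]$ that interpolates $y_2,y_4,\ldots,y_{2m}$. By \eqref{eq:a} and \eqref{eq:ends}, it is convex and nondecreasing. The intercepts of its pieces at $x=0$ do not increase from left to right, and the last one is $my_{2m-2}-(m-1)y_{2m}\geq0$. So all intercepts are nonnegative, and $g(x)/x$ is nonincreasing. For even $s$, let $f_s$ extend a piece of $g$ that contains $s$.

For odd $s$, we have $y_s\leq g(s)$ by \eqref{eq:b}. Let $f_s$ be the line through $(s,y_s)$ with slope
$$b_s=\max\left\{0,\ \max_{2\leq2j<s}\frac{y_s-y_{2j}}{s-2j}\right\}.$$
Then \eqref{eq:support} holds for even $i<s$. If $b_s=0$, the other requirements follow from \eqref{eq:c} and the monotonicity of $g$. Otherwise $f_s(2j)=y_{2j}$ for some $2j<s$. The convex function $g-f_s$ vanishes at $2j$ and is nonnegative at $s$, so it is nonnegative on $[s,2m]$. This settles even $i>s$. Affine functions satisfy \eqref{eq:d} with equality, so for odd $i$ with $s\leq i\leq 2m-3$ we have
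$$(i-2j)\bigl(y_{i+2}-f_s(i+2)\bigr)\geq(i+2-2j)\bigl(y_i-f_s(i)\bigr).$$
This settles odd $i>s$ by induction. Lastly, $f_s(s)/s\leq g(s)/s\leq g(2j)/(2j)=f_s(2j)/(2j)$, which means that $a_s\geq0$. The claim is proved.

For an integer $N$, replace each vertex of $F_s$ by $\lceil N^{b_s}\rceil$ twins and take $\lceil N^{a_s}\rceil$ disjoint copies of the result. Let $G_N$ be the disjoint union of these graphs over all $s$. It contains a triangle, and by \eqref{eq:support},
$$c_i(G_N)=\sum_{s=2}^{2m}c_i(F_s)\lceil N^{a_s}\rceil\lceil N^{b_s}\rceil^i=\Theta(N^{y_i}).$$
Hence $y(G_N)/\log N\to y$ and $y\in\mathcal T_m$. The last sentence of the theorem is Farkas' lemma.
\end{proof}

\section{Proof of the bounds for densities}\label{sec:densities}

Fix $k>\ell\geq1$. Throughout this section $s=2\ell+1$, $r=k-\ell$ and $L=2k-1$. For the upper bound we combine folding with the standard entropy proof of Sidorenko's inequality for even cycles. The case $(k,\ell)=(2,1)$ is the bound $11/5$ of \cite{BRRW}.

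\begin{lemma}\label{lem:upper}
We have $C(C_{2k+1},C_{2\ell+1})\leq R(2r+1)$.
\end{lemma}

\begin{proof}
Assume $c_s(G)>0$ and take $X$ as in Section \ref{sec:folding}. Put $h_1=H(X_0)\leq\log n$ and $h_2=H(X_0,X_1)$. The law of $(X_0,X_1)$ is symmetric, so it defines a stationary Markov chain on $G$. A run of $r+1$ steps has entropy $h_1+(r+1)(h_2-h_1)$. Take two runs that have the same ends and are conditionally independent given these ends. They form a closed walk of length $2r+2$ with entropy at least $(2r+2)(h_2-h_1)$.

The first edge of this walk has the law of $(X_0,X_1)$. Extend it to a copy of $X$, conditionally independently of the rest, and replace it by the other $s-1$ edges of that copy. We get a closed walk of length $s+2r$ that lists every sampled vertex. Therefore
$$\log c_{s+2r}\geq(2r+2)(h_2-h_1)+\log c_s-h_2.$$
Write $T=-\log t(C_{s+2r};G)$, $\tau=-\log t(C_s;G)$ and $e=2\log n-h_2$. The last inequality and Lemma \ref{lem:fold} with $j=1$ give
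$$T\leq\tau+(2r+1)e,\qquad(s-2)T+2re\leq(s-2+2r)\tau.$$
Adding $2r$ times the first to $2r+1$ times the second yields $(2\ell(2r+1)-1)T\leq(2k(2r+1)-1)\tau$.
\end{proof}

We turn to lower bounds. Our graphs follow the pattern of Ruzsa and Szemer\'edi \cite{RS}, with edges given by a thickened quadratic surface. As in Behrend's construction \cite{Beh}, convexity lets a single equation enforce many. That the pentagon count can fall polynomially below its random value while every edge lies in a triangle was seen in \cite{CFSZ}, using tensor powers of a triangle.

By a quadratic map we mean a tuple of real quadratic forms, and $|\cdot|$ is the Euclidean norm. Call $\eps\in\{1,-1\}^L$ \emph{admissible} if it has at least one and at most $r$ negative entries. For a quadratic map $Q$ and a matrix $V$ with columns $v_1,\ldots,v_L$, put
$$Q_\eps(V)=\sum_{i=1}^L\eps_iQ(v_i).$$

\begin{definition}
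A \emph{block} of \emph{cost} $\mu$ and \emph{strength} $\alpha>0$ is a pair of quadratic maps $Q:\RR^p\to\RR^\mu$ and $P:\RR^p\to\RR$ with the following properties, for some constant $K$ and all admissible $\eps$.
\begin{enumerate}
\item[(i)] $P_\eps(V)\geq-K|Q_\eps(V)|$ for every $V\in\RR^{p\times L}$.
\item[(ii)] Let $\sigma_1,\ldots,\sigma_L>0$ and $V=(\sigma_1g_1,\ldots,\sigma_Lg_L)$, where the $g_i$ are independent standard Gaussian vectors in $\RR^p$. Then
$$\Pr\bigl(|Q_\eps(V)|\leq1\text{ and }|P_\eps(V)|\leq1\bigr)\leq K\prod_{i=1}^L\sigma_i^{-2\alpha}.$$
\end{enumerate}
\end{definition}

In the next two lemmas we fix a block and an integer $B\geq1$, and we set
$$d=\lceil2\alpha B\rceil+L,\qquad D=\mu B+1.$$

\begin{lemma}\label{lem:volume}
There is a quadratic map $F:\RR^d\to\RR^D$ such that, for every admissible $\eps$ and every ball $\Omega\subseteq\RR^{d\times L}$ centered at $0$,
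$$\vol\{U\in\Omega:|F_\eps(U)|\leq\delta\}=O(\delta^{L\alpha B-1})\quad\text{as }\delta\to0.$$
\end{lemma}

\begin{proof}
By homogeneity we may take $\Omega$ to be the unit ball. Let $A_1,\ldots,A_B$ be independent $p\times d$ matrices with independent standard Gaussian entries, and put
$$F(u)=\Bigl(Q(A_1u),\ldots,Q(A_Bu),\ \sum_{\beta=1}^BP(A_\beta u)\Bigr).$$
Suppose that $|F_\eps(U)|\leq\delta$. By (i), each $P_\eps(A_\beta U)$ is at least $-K\delta$, and their sum is at most $\delta$. So, with $\delta'=(BK+1)\delta$, every $\beta$ satisfies
\begin{equation}\label{eq:blockevent}
|Q_\eps(A_\beta U)|\leq\delta'\quad\text{and}\quad|P_\eps(A_\beta U)|\leq\delta'.
\end{equation}

Fix $U$ of rank $L$, and let $J=\operatorname{diag}(\eps)$. As $U^\top U$ is positive definite, the quadratic forms $U^\top U$ and $J$ can be diagonalized simultaneously. After scaling and permuting coordinates, we get a matrix $S$ such that $S^\top JS=J$ and $US$ has orthogonal columns. It follows that $SJS^\top=J$ and $|\det S|=1$. In particular, the lengths $\sigma_i$ of the columns of $US$ satisfy $\prod\sigma_i^2=\det(U^\top U)$.

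The values $Q_\eps(V)$ and $P_\eps(V)$ depend only on $VJV^\top$, so we may replace $U$ by $US$ in \eqref{eq:blockevent}. The columns of $A_\beta US$ are independent standard Gaussian vectors scaled by the $\sigma_i$. By (ii), applied to the scales $\sigma_i/\sqrt{\delta'}$, the event \eqref{eq:blockevent} has probability $O(\delta^{L\alpha}\det(U^\top U)^{-\alpha})$. These events are independent for different $\beta$. Hence the volume $v_\eps(\delta)$ in the statement satisfies
$$\mathbb E\,v_\eps(\delta)=O\Bigl(\delta^{L\alpha B}\int_\Omega\det(U^\top U)^{-\alpha B}\,dU\Bigr).$$
The determinant is the product of the squared distances from each column to the span of the earlier ones. Each span has codimension at least $d-L+1>2\alpha B$. Integrating over the columns from last to first shows that the integral is finite.

Thus $\sum_\eps\sum_{j\geq0}2^{j(L\alpha B-1)}v_\eps(2^{-j})$ has finite expectation. Any choice of the $A_\beta$ for which this sum is finite proves the lemma.
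\end{proof}

\begin{lemma}\label{lem:graphs}
For all large integers $M$ there is a graph $G_M$ with $\Theta(M^{d+D})$ vertices and
$$t(C_{2\ell+1};G_M)=\Omega\bigl(M^{-2\ell D-(2\ell-1)d/2}\bigr),\qquad t(C_{2k+1};G_M)=O\bigl(M^{-2kD-L\alpha B+1}\bigr).$$
Consequently $C(C_{2k+1},C_{2\ell+1})\geq R(1+\mu/\alpha)$.
\end{lemma}

\begin{proof}
Take $F$ from Lemma \ref{lem:volume}. For a large constant $K'$ depending on $F$ and $s$, let
$$\mathcal A=\{(a,z)\in\ZZ^d\times\ZZ^D:\ \|a\|_\infty\leq M,\ \|z-F(a)/M\|_\infty\leq K'\}.$$
All entries of elements of $\mathcal A$ are $O(M)$. Choose an odd $q=\Theta(M)$ larger than $2s(2k+1)$ times their largest absolute value, and let $\Gamma=(\ZZ/q\ZZ)^{d+D}$. Put $\lambda_1=\cdots=\lambda_{s-1}=1$ and $\lambda_s=1-s$. The graph $G_M$ has vertex set $(\ZZ/s\ZZ)\times\Gamma$, and it joins $(i-1,x)$ to $(i,x+\lambda_ig)$ for all $1\leq i\leq s$, $x\in\Gamma$ and $g\in\mathcal A$. By the choice of $q$, an edge determines its label $g$, and the relations below hold modulo $q$ only if they hold over $\ZZ$.

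We first count short closed walks. Choose integer vectors $a,u_1,\ldots,u_{s-1}$ with $\|a\|_\infty\leq M/2$, $\|u_i\|_\infty\leq\sqrt M$ and $\sum u_i=0$. There are $\Omega(M^{d+(s-2)d/2})$ choices. Put $a_i=a+u_i$ for $i<s$ and $a_s=a$. Then
$$\sum_i\lambda_ia_i=0,\qquad\sum_i\lambda_iF(a_i)=\sum_{i<s}F(u_i)=O(M).$$
For $i\geq2$ obtain $z_i$ by rounding $F(a_i)/M$, and define $z_1$ by $\sum\lambda_iz_i=0$. If $K'$ is large enough, every $(a_i,z_i)$ lies in $\mathcal A$. These labels give a closed walk of length $s$ from each vertex $(0,x)$, and the first estimate follows.

Next consider a closed walk of length $2k+1$, and fix its projection to $\ZZ/s\ZZ$, for which there are $O(1)$ choices. After a possible reversal, the projection winds $w\geq1$ times around the cycle and has $b$ backward steps, where $ws+2b=2k+1$. The labels $(a_j,z_j)$ satisfy $\sum_j\gamma_j(a_j,z_j)=0$, where the list $\gamma_1,\ldots,\gamma_{2k+1}$ consists of $w$ copies of $\lambda_1,\ldots,\lambda_s$ and $b$ pairs $\lambda_i,-\lambda_i$. Hence
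\begin{equation}\label{eq:long}
\sum_j\gamma_ja_j=0,\qquad\Bigl|\sum_j\gamma_jF(a_j)\Bigr|=O(M),\qquad|a_j|=O(M).
\end{equation}
The $\gamma_j$ are nonzero, their sum is zero, and $w+b$ of them are negative. Note that
$$1\leq w+b-1=r-(w-1)(s-2)/2\leq r.$$

For the form $\sum\gamma_jx_j^2$, the hyperplane $\sum\gamma_jx_j=0$ is the orthogonal complement of the isotropic vector $(1,\ldots,1)$. So on this hyperplane the form has a one-dimensional radical and $w+b-1$ negative squares. In suitable linear coordinates $u_0,\ldots,u_L$ it equals $\sum_{i=1}^L\eps_iu_i^2$ with $\eps$ admissible. Apply the same substitution to vectors in $\RR^d$. By polarization, $\sum\gamma_jF(a_j)=F_\eps(u_1,\ldots,u_L)$ on the $2kd$-dimensional space $E=\{\sum\gamma_ja_j=0\}$.

The open balls of radius $1/2$ in $E$ around the integer solutions of \eqref{eq:long} are disjoint, and their points still satisfy \eqref{eq:long} with larger constants. After scaling by $1/M$, Lemma \ref{lem:volume} with $\delta=O(1/M)$ shows that there are $O(M^{2kd-L\alpha B+1})$ solutions. Each extends to $O(1)$ choices of the $z_j$ and $O(|\Gamma|)$ starting vertices. This gives the second estimate.

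Letting $M\to\infty$, we obtain
$$C(C_{2k+1},C_{2\ell+1})\geq\frac{2kD+L\alpha B-1}{2\ell D+(2\ell-1)d/2}.$$
As $B\to\infty$, the right side tends to $\frac{2k\mu+(2k-1)\alpha}{2\ell\mu+(2\ell-1)\alpha}=R(1+\mu/\alpha)$.
\end{proof}

It remains to supply blocks. The first works for all $k$ and $\ell$.

\begin{lemma}\label{lem:wishart}
Let $\nu=2r+1$. There is a block of strength $\nu$ and cost $\nu L-(s-2)$.
\end{lemma}

\begin{proof}
Put $N=\nu L-\binom{\nu+1}{2}-(s-3)$, which is nonnegative because $L=\nu+s-3$. The variables of the block are a $\nu\times2$ matrix $Z$ and vectors $x_1,\ldots,x_N\in\RR^2$. Let $P=\tr ZZ^\top$, and let $Q$ consist of the traceless part of $ZZ^\top$ together with $|x_1|^2,\ldots,|x_N|^2$. The cost is $\binom{\nu+1}2-1+N=\nu L-(s-2)$.

Let $\eps$ be admissible and $W=\sum\eps_iZ_iZ_i^\top$. The matrices $Z_i$ with $\eps_i=-1$ have at most $2r<\nu$ columns in total. A unit vector $\xi$ orthogonal to these columns satisfies $\xi^\top W\xi\geq0$. So $(\tr W)/\nu$ is at least minus the operator norm of the traceless part of $W$. This proves (i).

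For (ii), let $y=\max\sigma_i^2$. The squared norm of a standard Gaussian vector in $\RR^2$ has density at most $1/2$. Hence each of the $N$ scalar coordinates of $Q_\eps$ lies in $[-1,1]$ with probability at most $1/y$. These coordinates are independent of each other and of $W$.

The event in (ii) also requires $\|W\|=O(1)$. In $\RR^{2\nu}$, the Gaussian density of variance $\sigma_i^2$ is at most $(y/\sigma_i^2)^\nu$ times that of variance $y$. So this requirement has probability at most
$$y^{\nu L}\prod_i\sigma_i^{-2\nu}\cdot\Pr\bigl(\|W_+-W_-\|=O(1/y)\bigr).$$
Here $W_+$ and $W_-$ are independent standard $\nu\times\nu$ Wishart matrices, $W_-$ is singular, and $W_+$ has $f\geq2(L-r)$ degrees of freedom. On the positive definite cone, the density of $W_+$ is proportional to $(\det W_+)^{(f-\nu-1)/2}\exp(-\tr W_+/2)$. Since $(f-\nu-1)/2\geq s-3\geq0$, this density is $O(\theta^{s-3})$, where $\theta$ is the least eigenvalue of $W_+$.

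Given $W_-$, the matrix $W_+$ must lie in a ball of radius $O(1/y)$ around a singular matrix, and there $\theta=O(1/y)$. So the last probability is $O(y^{-\binom{\nu+1}2-(s-3)})$. After multiplying by $y^{-N}$ all powers of $y$ cancel, which proves (ii).
\end{proof}

For consecutive odd cycles the octonionic Hopf map does much better. All we use about the octonions is that they give a bilinear product on $\RR^8$ with $|xx'|=|x||x'|$, see \cite{Bae}.

\begin{lemma}\label{lem:hopf}
If $r=1$, there is a block of cost $9$ and strength $\alpha$ for every $\alpha$ with $4<\alpha<4+1/s$.
\end{lemma}

\begin{proof}
For $v=(x,x')\in\RR^{16}$ put
$$Q(v)=(2xx',\ |x|^2-|x'|^2)\in\RR^9,\qquad P(v)=|v|^2=|Q(v)|.$$
Now $L=s$, and an admissible $\eps$ has exactly one negative entry. Index the columns by $0,\ldots,s-1$, with the negative sign at $0$. Then (i) is the triangle inequality:
$$\sum_{i\geq1}|Q(v_i)|-|Q(v_0)|\geq-\Bigl|\sum_{i\geq1}Q(v_i)-Q(v_0)\Bigr|.$$

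For a standard Gaussian $g=(x,x')$, the point $\omega=Q(g)/|g|^2$ is independent of $|g|$ and uniform on $S^8$. To see uniformity, note that $|x|^2/|g|^2$ has the beta law with parameters $4,4$. So the last coordinate $h$ of $\omega$ has density proportional to $(1-h^2)^3$, as on $S^8$. Given $x$ and $|x'|$, the direction of $xx'$ is uniform on $S^7$, because multiplication by $x/|x|$ is an isometry.

In the setting of (ii), write $Q(\sigma_ig_i)=\rho_i\omega_i$ with $\rho_i=\sigma_i^2|g_i|^2$. The density of $\rho_i$ is a constant times $\sigma_i^{-16}\rho^7\exp(-\rho/(2\sigma_i^2))$. This is $O(\sigma_i^{-2\alpha}\rho^{\alpha-1})$, since $u^{8-\alpha}\exp(-u/2)$ is bounded for $u>0$. It therefore suffices to show that the measure $\prod_i\rho_i^{\alpha-1}d\rho_i\,d\omega_i$ gives finite mass to the set where
$$|\rho-\rho_0|\leq1\quad\text{and}\quad|\zeta-\rho_0\omega_0|\leq1,\qquad\text{with }\rho=\sum_{i\geq1}\rho_i,\quad\zeta=\sum_{i\geq1}\rho_i\omega_i.$$

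By symmetry, assume that $\rho_1$ is the largest of $\rho_1,\ldots,\rho_{s-1}$. The part with $\rho_1\leq2$ is bounded and has finite mass, so let $\rho_1>2$. We have $0\leq\rho-|\zeta|\leq2$, and thus
$$\sum_{1\leq i<j}\rho_i\rho_j|\omega_i-\omega_j|^2=\rho^2-|\zeta|^2\leq4\rho\leq4s\rho_1.$$
For $j\geq2$ this gives $|\omega_j-\omega_1|^2\leq4s/\rho_j$, which confines $\omega_j$ to a cap of measure $O(\rho_j^{-4})$.

We integrate over $(\rho_0,\omega_0)$ first. The number $\rho_0=\Theta(\rho_1)$ lies in an interval of length $2$, and $\omega_0$ lies within $1/\rho_0$ of $\zeta/\rho_0$. This contributes $O(\rho_1^{\alpha-9})$. Next, each of the $s-2$ pairs $(\rho_j,\omega_j)$ with $j\geq2$ contributes $O(\int_0^{\rho_1}u^{\alpha-5}du)=O(\rho_1^{\alpha-4})$, as $\alpha>4$. What is left is a constant times
$$\int_2^\infty\rho_1^{\alpha-1}\rho_1^{\alpha-9}\rho_1^{(s-2)(\alpha-4)}\,d\rho_1=\int_2^\infty\rho_1^{s\alpha-4s-2}\,d\rho_1,$$
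which is finite because $\alpha<4+1/s$.
\end{proof}

\begin{theorem}\label{thm:densities}
For all $k>\ell\geq1$,
$$R(2k)<R\left(2k-\frac{2\ell-1}{2(k-\ell)+1}\right)\leq C(C_{2k+1},C_{2\ell+1})\leq R\bigl(2(k-\ell)+1\bigr).$$
Moreover, for every odd $s\geq3$,
$$\frac{s(13s+10)}{13s^2-16s-2}\leq C(C_{s+2},C_s)\leq\frac{3s+2}{3s-4}.$$
In particular, $147/67\leq C(C_5,C_3)\leq11/5$.
\end{theorem}

\begin{proof}
Both upper bounds come from Lemma \ref{lem:upper}. For the lower bounds we apply Lemma \ref{lem:graphs}. The block of Lemma \ref{lem:wishart} has $1+\mu/\alpha=2k-(2\ell-1)/(2r+1)$. For the blocks of Lemma \ref{lem:hopf}, let $\alpha\to4+1/s$. Then $1+\mu/\alpha$ tends to $z=(13s+1)/(4s+1)<13/4$, and $R(z)=s(13s+10)/(13s^2-16s-2)$.
\end{proof}

\begin{corollary}
For every $\eta>0$ and all large $n$, there is an $n$-vertex graph with $O(n^{41/18+\eta})$ pentagons and $\Omega(n^{3/2})$ edge-disjoint triangles.
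\end{corollary}

\begin{proof}
Take $k=2$, $\ell=1$ and the block of Lemma \ref{lem:hopf}. Choose $\alpha$ close to $13/3$ and then $B$ large, so that $d<D$ and $(4D+3\alpha B-1)/D\geq49/9-2\eta$. In $G_M$, the triangles $\{(0,x),(1,x+g),(2,x+2g)\}$ with $x\in\Gamma$ and $g\in\mathcal A$ are edge-disjoint, and there are $\Omega(|\Gamma|^2M^{-D})$ of them.

Let $M=\lfloor n^{1/(2D)}\rfloor$, so that $G_M$ has $o(n)$ vertices. Replace each vertex by $h=\lfloor n/(3|\Gamma|)\rfloor$ twins, and add isolated vertices to reach $n$. Since $K_{h,h,h}$ decomposes into $h^2$ triangles, the new graph has $\Omega(n^2M^{-D})=\Omega(n^{3/2})$ edge-disjoint triangles. Its number of pentagons is at most $n^5t(C_5;G_M)=O(n^{5-49/18+\eta})=O(n^{41/18+\eta})$.
\end{proof}

\begin{thebibliography}{BRRW25}

\bibitem[Bae02]{Bae}
J.~C. Baez. The octonions. \emph{Bull. Amer. Math. Soc.}, 39:145--205, 2002.

\bibitem[Beh46]{Beh}
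F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 32:331--332, 1946.

\bibitem[BR20]{BR20}
G.~Blekherman and A.~Raymond. Proof of the Erd\H{o}s-Simonovits conjecture on walks. arXiv preprint, September 2020.

\bibitem[BR22]{BR22}
G.~Blekherman and A.~Raymond. A path forward: tropicalization in extremal combinatorics. \emph{Adv. Math.}, 407, 2022.

\bibitem[BRRW25]{BRRW}
G.~Blekherman, A.~Raymond, A.~Razborov, and F.~Wei. On domination exponents for pairs of graphs. arXiv:2506.12151, 2025.

\bibitem[BRST22]{BRST}
G.~Blekherman, A.~Raymond, M.~Singh, and R.~R. Thomas. Tropicalization of graph profiles. \emph{Trans. Amer. Math. Soc.}, 375, 2022.

\bibitem[CFSZ21]{CFSZ}
D.~Conlon, J.~Fox, B.~Sudakov, and Y.~Zhao. The regularity method for graphs with few 4-cycles. \emph{J. Lond. Math. Soc.}, 104, 2021.

\bibitem[KR11]{KR}
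S.~Kopparty and B.~Rossman. The homomorphism domination exponent. \emph{European J. Combin.}, 32:1097--1114, 2011.

\bibitem[RS78]{RS}
I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, volume II, pages 939--945. North-Holland, 1978.

\bibitem[Sa\u{g}18]{Sag}
M.~Sa\u{g}lam. Near log-convexity of measured heat in (discrete) time and consequences. In \emph{59th IEEE Symposium on Foundations of Computer Science}, 2018.

\bibitem[Sto22]{Sto}
D.~Stoner. The density domination exponent for fixed graph pairs. arXiv preprint, 2022.

\end{thebibliography}

\end{document}
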